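\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\PP}{\mathcal P}
\newcommand{\bi}{\mathbf i}
\newcommand{\ba}{\mathbf a}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\ov}{\overline}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Congruence invariants and cohomology]{Congruence invariants and cohomology of the Iwahori-Hecke universal module for $\GL_2(F)$}
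\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anandavardhanan and Jana introduced a quotient $\pi_r$ of the universal supersingular mod $p$ representation of $\GL_2(F)$ and found a basis of its pro-$p$-Iwahori invariants. We extend their theorem to higher level and to higher cohomological degree. For every non-archimedean local field $F\neq\Qp$, every weight and every $m\geq2$, we give explicit bases of the invariants of $\pi_r$ under the congruence subgroups $K(m)$ and $I(m)$. The same bases work for $m=1$ outside a short list of weights. For generic weights, we compute the cohomology of $\pi_r$ in all degrees for the pro-$p$-Iwahori subgroup when $F/\Qp$ is unramified, and for $I(m)$ when $m$ exceeds the ramification index. Finally, for every $p$-adic field $F\neq\Qp$, every weight and every open pro-$p$ subgroup taken modulo the center, the cohomology is infinite dimensional in each degree below $3[F:\Qp]$. This range is optimal.
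\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field with ring of integers $\OO$, maximal ideal $\pp=\varpi\OO$ and residue field $\Fq\subset k=\ov{\mathbb F}_p$, where $q=p^f$. Let $G=\GL_2(F)$, with center $Z$, maximal compact subgroup $K=\GL_2(\OO)$ and Iwahori subgroup $I$. By Barthel and Livn\'e \cite{bl}, every supersingular representation of $G$ is, up to twist, a quotient of a universal module $\tau_r=\ind_{KZ}^G\sigma_r/(T)$. Breuil \cite{bre} computed the pro-$p$-Iwahori invariants of $\tau_r$ for $F=\Qp$ and deduced that it is irreducible. For other $p$-adic fields these invariants are infinite dimensional, and bases for generic weights were found by Schein \cite{sch} and Hendel \cite{hen}.

Building on \cite{ab15}, Anandavardhanan and Jana \cite{aj} introduced the quotient
\[\pi_r=\frac{\ind_{IZ}^G\chi_r}{(\Ker T_{-1,0},\Ker T_{1,2})}\qquad(0<r<q-1)\]
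of $\tau_r$. Here $\chi_r$ is the $r$-th power of the lower right entry modulo $\pp$, the scalar $\varpi$ acts trivially, and $T_{-1,0},T_{1,2}$ are the Iwahori-Hecke operators. Their main theorem gives a basis of the pro-$p$-Iwahori invariants of $\pi_r$ when $F$ is $p$-adic and the base $p$ digits of $r$ satisfy $0<r_j<p-1$, with $2<r<p-3$ if $f=1$. Chitrao, Jana and Soneji \cite{cjs} have since treated $r=0,q-1$ for $q>3$.

The pro-$p$-Iwahori subgroup $I(1)$ is the largest of the congruence subgroups
\[I(m)=\mat{1+\pp^m}{\pp^{m-1}}{\pp^m}{1+\pp^m},\qquad K(m)=1+\varpi^mM_2(\OO)\qquad(m\geq1).\]
For $F=\Qp$, the invariants at higher level are known by \cite{mor,ab13}, and the higher cohomology of $I(1)$ by \cite{pas10,koz}. We know of no such computation for $\pi_r$ over another field, and this paper addresses both questions.

We need some notation. For $0\leq t\leq q-1$ write $t=\sum_{j=0}^{f-1}t_jp^j$ in base $p$ and put $t'=q-1-t$. We write $i\preceq t$ if $i_j\leq t_j$ for all $j$. The weight $\sigma_t$ is the span of the monomials $X^{t-i}Y^i$ with $i\preceq t$, on which $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ acts by $X\mapsto aX+cY$, $Y\mapsto bX+dY$. With $[\mu]$ the multiplicative representative of $\mu\in\Fq$ and $0^0=1$, put
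\[g_\mu=\mat{\varpi}{[\mu]}01,\qquad g_\infty=\beta=\mat01\varpi0,\qquad S_i=\sum_{\mu\in\Fq}\mu^ig_\mu\quad(0\leq i\leq q-1).\]
We regard $r$ and $r'$ as two distinct labels, even if they are equal as integers. Let
\[W_r=\sigma_r,\qquad W_{r'}=\sigma_{r'}\otimes{\det}^r,\qquad \epsilon_r=1,\qquad\epsilon_{r'}=(-1)^r.\]
For $t\in\{r,r'\}$ and each $j$ with $t_j>0$, consider the vectors
\[x_t=X^t,\qquad z_{t,j}=X^{t-p^j}Y^{p^j}\]
of $W_t$. By Proposition \ref{model},
\begin{equation}\label{pres}
\pi_r\simeq\ind_{KZ}^G(W_r\oplus W_{r'})\big/\langle G\cdot(x_{r'}-\beta x_r)\rangle .
\end{equation}
For $r=0,q-1$ we take this as the definition of $\pi_r$. It then gives $\tau_0$.

Fix $m\geq1$. For a word $\bi=(i_1,\dots,i_{m-1})$ with letters in $\{0,\dots,q-1\}$, put $S_\bi=S_{i_1}\cdots S_{i_{m-1}}$. Let $\ba(t)=(\dots,t,t',t)$ be the alternating word of the same length. If $\bi\neq\ba(t)$, look at the rightmost place where the two words differ. We call $\bi$ \emph{$t$-live} if its letter there is $\succeq$ that of $\ba(t)$, and \emph{$t$-null} otherwise. With $t\in\{r,r'\}$ and $t_j>0$, define
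\begin{align*}
\mathcal A_m&=\{S_\bi x_t\mid \bi\text{ is $t$-live}\},\\
\mathcal B_m&=\{S_\bi S_0^nz_{t,j}\mid n\geq1,\text{ or $n=0$ and $\bi$ is $t$-null}\},\\
\mathcal C_m&=\{(S_i-\delta\epsilon_s\beta)S_{\ba(t)}z_{t,j}\}.
\end{align*}
In the last set, $s=t$ for $m$ even and $s=t'$ for $m$ odd. The index $i$ runs over the integers $0\leq i\leq q-2$ such that
\begin{equation}\label{Ccond}
i+a+lp^j\not\equiv0\bmod (q-1)\quad\text{for all }a\preceq s,\ 0\leq l\leq2,\ (a,l)\neq(0,0),(s,2).
\end{equation}
We take $\delta=1$ if $q-1$ divides $i+s+2p^j$, and $\delta=0$ otherwise.

\begin{theorem}\label{A}
Let $F\neq\Qp$ be any non-archimedean local field and let $0\leq r\leq q-1$. If $m=1$, assume that neither $r$ nor $r'$ is of the form $p^j$, and in {\rm(1)} also that neither is of the form $2p^j$.
\begin{enumerate}
\item A basis of $\pi_r^{I(m)}$ is
\[\{x_r,x_{r'}\}\cup(\mathcal A_m\cup\mathcal B_m)\cup\beta(\mathcal A_m\cup\mathcal B_m).\]
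\item A basis of $\pi_r^{K(m)}$ consists of the monomial bases of $W_r$ and $W_{r'}$ together with
\[\mathcal C_m\cup\bigcup_{\xi\in\Fq\cup\{\infty\}}g_\xi(\mathcal A_m\cup\mathcal B_m).\]
\end{enumerate}
\end{theorem}

\begin{remark}
Up to scalars, the vectors $s_n^{q-1-r+p^j}$ and $t_n^{r+p^j}$ of \cite{aj} are $S_0^{n-1}z_{r,j}$ and $S_0^{n-1}z_{r',j}$. So for $F\neq\Qp$ the bases of \cite[Theorem 1.2]{aj} and of \cite{cjs} are instances of (1) with $m=1$. For $m\geq2$ there is no condition on $p$, on $r$, or on the characteristic of $F$.
\end{remark}

Now let $F/\Qp$ be finite with ramification index $e$, and write $\ov U$ for the image in $G/Z$ of a subgroup $U$. Since the cohomology of $\pi_r$ is infinite dimensional in general, we measure it by distance on the tree. Put $g_\bmu=g_{\mu_1}\cdots g_{\mu_n}$ for $\bmu\in\Fq^n$, and
\[M_n^+=\langle g_\bmu x_t\mid\bmu\in\Fq^n,\ t\in\{r,r'\}\rangle,\qquad M_n=M_n^++\beta M_n^+.\]
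The images of $H^i(\ov{I(m)},M_{m+n})$, $n\geq0$, form an exhaustive increasing filtration of $H^i(\ov{I(m)},\pi_r)$. In degree $0$ it is the filtration by the exponent $n$ in $\mathcal B_m$. Let
\[P_n=\sum_i\dim\gr_nH^i(\ov{I(m)},\pi_r)\,y^i.\]
Put $\lambda=1+y$ and
\[R=\begin{cases}\lambda^{2f}(\lambda^f-1-y^f)&\text{if }e=1,\\ \lambda^{3ef-2f}(\lambda^f-1)(\lambda^f-y^f)&\text{if }e>1.\end{cases}\]

\begin{theorem}\label{B}
In each of the following two cases, $P_n=4q^{m-1}(1+y^{-1})R$ for all $n\geq1$.
\begin{enumerate}
\item Let $m=e=1$ and $2<r_j<p-3$ for all $j$. With $C=(1+y+y^2)^f$, we have
\[P_0=2+4(R+\lambda^{2f}-C)+2y^{-1}(\lambda^fC-2C+1).\]
\item Let $m>e$ and $0<r_j<p-1$ for all $j$. Put
\[\Delta=2+(\dim\sigma_r+\dim\sigma_{r'}-2)\frac{q^{m-1}-1}{q-1},\qquad Q=(2\Delta-4)\lambda^{3ef-f}+2\lambda^{3ef-2f}.\]
Then
\[P_0=4q^{m-1}R+Q+y^{-1}\bigl(4q^{m-1}(\lambda^{3ef}-\lambda^{3ef-f})-(2\Delta-2)\lambda^{3ef}+Q\bigr).\]
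\end{enumerate}
\end{theorem}

\begin{remark}
For $F=\Qp$ we get $R=0$ and $P_0=(4p^{m-1}-2)(1+y)^2$. This recovers Morra's dimension of the $I(m)$-invariants \cite{mor}, and the dimensions $2,4,2$ of the cohomology of $\ov{I(1)}$ \cite{pas10,koz}.
\end{remark}

The last theorem needs no hypothesis on $p$, the weight or the level.

\begin{theorem}\label{C}
Let $F\neq\Qp$ be a finite extension of $\Qp$, let $0\leq r\leq q-1$, and let $U$ be any open pro-$p$ subgroup of $G$. Then $H^i(\ov U,\pi_r)$ is infinite dimensional for $0\leq i<3[F:\Qp]$. If $\ov U$ is torsion free, it vanishes for all other $i$.
\end{theorem}

\begin{remark}
We do not determine the polynomials $P_n$ outside the two cases of Theorem \ref{B}. For the weights excluded at level one in Theorem \ref{A}, we describe the invariants up to a finite dimensional part; see \S\ref{other}.
\end{remark}

Section \ref{basic} collects some standard facts. In Section \ref{prelim} we identify $\pi_r$ with the homology of a diagram in the sense of Pa\v sk\=unas \cite{pas04}. Theorem \ref{A} is proved in Section \ref{inv}. The sums $S_i$ are those of \cite{bp}, and the invariance calculation adapts the one in \cite{hen,aj}. Theorems \ref{B} and \ref{C} are proved in Section \ref{coh}, by following restriction and corestriction along the rays of the tree. Related calculations for the unipotent subgroup were made by Schraen \cite{schr} and Wu \cite{wu}.

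\section{Three basic results}\label{basic}

A bar over an element of $\OO$ denotes its reduction modulo $\pp$. Put $u(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$, $N=u(\OO)$ and $w=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. By the theorem of Lucas, $\binom ti\neq0$ in $k$ if and only if $i\preceq t$.

\begin{lemma}\label{finite}
Let $0\leq t\leq q-1$.
\begin{enumerate}
\item For $0\leq i\leq q-1$ put $v_i=\sum_{\mu\in\Fq}\mu^i(\mu X+Y)^{t'}$. Then $v_i=0$ unless $i\succeq t$. The $v_i$ with $i\succeq t$ form a basis of $\sigma_{t'}$, and $v_t=-X^{t'}$.
\item The vectors $z_{t,j}$ with $t_j>0$ form a basis of $(\sigma_t/kx_t)^N$. If $g\in I(1)$ has upper right entry $b$, then $(g-1)z_{t,j}=\bar b^{p^j}x_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The coefficient of $X^aY^{t'-a}$ in $v_i$ is $-\binom{t'}a$ if $i+a\in\{q-1,2q-2\}$, and is $0$ otherwise. In the first case $a=i'$, and $i'\preceq t'$ means $i\succeq t$. The second case occurs only for $t=0$ and $i=q-1$, where it adds $v_0$ to $-Y^{q-1}$.

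(2) The formula is immediate. Setting $X=1$, we have $P(Y+b)-P(Y)=\sum_{n=1}^{q-1}b^nD^{(n)}P$, where the $D^{(n)}$ are the Hasse derivatives. If this is constant in $Y$ for each $b\in\Fq$, then each $D^{(n)}P$ is constant. Since $D^{(p^j)}Y^i=i_jY^{i-p^j}$, only the monomials $1$ and $Y^{p^j}$ occur in $P$.
\end{proof}

\begin{lemma}\label{carry}
Let $F\neq\Qp$ and $\alpha\in\Fq$. For $\nu\in\Fq$, let $C_\alpha(\nu)$ be the reduction of $\varpi^{-1}([\nu-\alpha]+[\alpha]-[\nu])$. Then $C_\alpha(\nu)^{p^j}$ is a linear combination of functions $\nu^i$ with $0\leq i\leq q-1$ and $i_j=0$.
\end{lemma}

\begin{proof}
The expression in parentheses lies in $p\OO$, so $C_\alpha=0$ if $p\in\pp^2$. Otherwise $F/\Qp$ is unramified and $f\geq2$. By the addition law for Witt vectors, $C_\alpha(\nu)^p$ is then a constant multiple of $\sum_{i=1}^{p-1}p^{-1}\binom pi(\nu-\alpha)^i\alpha^{p-i}$. Hence $C_\alpha(\nu)^{p^j}$ is a polynomial of degree less than $p$ in $\nu^{p^{j-1}}$, with $j-1$ read modulo $f$.
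\end{proof}

The third result is due to Lazard and Serre \cite{laz,ser65}; see also \cite[I.4.5]{ser} and \cite[Theorem 4.5]{ddms}.

\begin{theorem}\label{lazard}
Let $J$ be a $p$-adic analytic pro-$p$ group of dimension $n$. Then $k[[J]]$ is noetherian. Suppose that $J$ is torsion free.
\begin{enumerate}
\item The cohomological dimension of $J$ is $n$. For a finite dimensional smooth representation $V$, the pairing $H^i(J,V)\times H^{n-i}(J,V^\vee)\to H^n(J,k)\simeq k$ is perfect. Corestriction from an open subgroup is adjoint to restriction.
\item If $p$ is odd and $[J,J]\subset J^p$, then $\dim H^1(J,k)=n$ and $H^*(J,k)=\bigwedge H^1(J,k)$.
\end{enumerate}
\end{theorem}

\section{Preliminaries on the Iwahori-Hecke model}\label{prelim}

\begin{proposition}\label{model}
For $0<r<q-1$ there is an isomorphism \eqref{pres} sending $[{\rm Id},1]$ to $x_{r'}$ and $[\beta,1]$ to $x_r$.
\end{proposition}

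\begin{proof}
Each of $[{\rm Id},1]$ and $[\beta,1]$ generates under $K$ a principal series of $\GL_2(\Fq)$, and $\mathcal X=\ind_{IZ}^G\chi_r$ is compactly induced from either one. The formulas for the Iwahori-Hecke operators in \cite[\S3]{aj} read
\[T_{-1,0}[{\rm Id},1]=\sum_\mu u([\mu])w[\beta,1],\qquad T_{1,2}[\beta,1]=\sum_\mu u([\mu])w[{\rm Id},1].\]
So they are induced from the two standard intertwining operators between these principal series. Those have irreducible images \cite[\S3]{pas04}, which are $W_{r'}$ and $W_r$ respectively, as the action of $I$ on their generators shows. Thus $\mathcal X/\Ker T_{-1,0}\simeq\ind_{KZ}^GW_{r'}$ with $[{\rm Id},1]\mapsto x_{r'}$, and $\mathcal X/\Ker T_{1,2}\simeq\ind_{KZ}^GW_r$ with $[\beta,1]\mapsto x_r$. The representation $\pi_r$ is the pushout of these two quotients of $\mathcal X$.
\end{proof}

From now on $0\leq r\leq q-1$ and $\pi=\pi_r$. Put $D_0=W_r\oplus W_{r'}$ and $D_1=kx_r\oplus kx_{r'}$. Since $g_\mu=u([\mu])w\beta$, we have in $\pi$
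\begin{equation}\label{edge}
\beta x_{t'}=x_t,\qquad g_\mu x_{t'}=\epsilon_t(\mu X+Y)^t\in W_t.
\end{equation}

Every vertex of the tree $G/KZ$ has a unique representative $h=g_\bmu$ or $h=\beta g_\bmu$, with $\bmu\in\Fq^n$ and $n\geq0$. We call $n$ its length. For $n\geq1$, the neighbour $h\beta KZ$ is obtained by deleting the last letter of $\bmu$. The relations in \eqref{pres} identify $hD_1\subset hD_0$ with $h\beta D_1\subset h\beta D_0$, and nothing else. As the tree has no cycles, $\pi$ is built from $D_1$ by attaching the spaces $hD_0$ along $hD_1$, in order of length.

By \eqref{edge} and Lemma \ref{finite}, $\sum_\mu g_\mu D_1=D_0$. Hence the $M_n^+$ form an increasing sequence of $I$-stable subspaces with $M_0^+=D_1$. Writing $M^+$ for their union, we have
\begin{equation}\label{graded}
M^+_{n+1}/M^+_n=\bigoplus_{\bmu\in\Fq^n}g_\bmu(D_0/D_1),\qquad M^+/M_n^+=\bigoplus_{\bmu\in\Fq^n}g_\bmu(M^+/D_1),
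\end{equation}
\begin{equation}\label{branches}
\pi/D_1=(M^+/D_1)\oplus\beta(M^+/D_1),\qquad\pi/D_0=\bigoplus_{\xi\in\Fq\cup\{\infty\}}g_\xi(M^+/D_1).
\end{equation}
In particular $\dim M_{m-1}^+$ is the number $\Delta$ of Theorem \ref{B}. Note also that the $S_\bi$ and the $g_\bmu$ of a given length are related by an invertible matrix, a tensor power of a Vandermonde matrix.

\begin{lemma}\label{words}
Consider words of length $n$. If $\bi$ is $t$-null, then $S_\bi x_t=0$. The other vectors $S_\bi x_t$, for $t\in\{r,r'\}$, form a basis of $M_n^+$. The vector $S_{\ba(t)}x_t$ is $\pm x_t$ for $n$ even and $\pm x_{t'}$ for $n$ odd.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $i$ be the last letter of $\bi$, and apply \eqref{edge} and Lemma \ref{finite}(1). If $i\not\succeq t$, then $S_ix_t=0$. If $i=t$, then $S_ix_t=\pm x_{t'}$, and the induction hypothesis for $t'$ applies; these words give a basis of $M^+_{n-1}$ and some zero vectors. The remaining $S_ix_t$ form a basis of $D_0/D_1$. By \eqref{graded}, the corresponding $S_\bi x_t$ form a basis of $M_n^+/M_{n-1}^+$.
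\end{proof}

\section{Proof of Theorem \ref{A}}\label{inv}

\subsection{A set of invariants}

For $l\geq m\geq1$ put
\[J(m,l)=\mat{1+\pp^m}{\OO}{\pp^l}{1+\pp^m}\subset J(1,1)=I(1).\]
Let $g=\left(\begin{smallmatrix}1+\varpi a&b\\\varpi c&1+\varpi d\end{smallmatrix}\right)\in I(1)$, let $\nu\in\Fq$, and put $\mu=\nu-\bar b$. Define $\kappa(g,\nu)=g_\nu^{-1}gg_\mu$. Then
\begin{equation}\label{kappa}
\kappa(g,\nu)=\mat{1+\varpi(a-c[\nu])}{\varpi^{-1}([\mu]+b-[\nu])+a[\mu]-[\nu](c[\mu]+d)}{\varpi^2c}{1+\varpi(d+c[\mu])}.
\end{equation}
If $g\in J(m,l)$, then $\kappa(g,\nu)\in J(m,l+1)$. From the definition,
\begin{equation}\label{cocycle}
\kappa(gg',\nu)=\kappa(g,\nu)\kappa(g',\nu-\bar b),\qquad (g-1)S_0v=\sum_\nu g_\nu(\kappa(g,\nu)-1)v
\end{equation}
for $g'\in I(1)$ and $v\in\pi$. The reduction of the upper right entry of $\kappa(g,\nu)$ is
\begin{equation}\label{Bg}
B_g(\nu)=\text{constant}+C_{\bar b}(\nu)+(\bar a-\bar d+\bar b\bar c)\nu-\bar c\nu^2 .
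\end{equation}

\begin{lemma}\label{fixed}
Let $F\neq\Qp$ and $n\geq1$. The vector $S_0^nz_{t,j}$ is fixed by $J(2,2)$. It is fixed by $J(1,2)$ if $t\neq p^j$ or $n\geq3$. It is fixed by $I(1)$ if $t\notin\{p^j,2p^j\}$ or $n\geq4$.
\end{lemma}

\begin{proof}
By \eqref{cocycle} and Lemma \ref{finite}(2), $(g-1)S_0z_{t,j}=\sum_\nu B_g(\nu)^{p^j}g_\nu x_t$. Since $t_j>0$, we have $S_ix_t=0$ whenever $i_j=0$. By Lemma \ref{carry}, the first two terms of \eqref{Bg} therefore contribute nothing, and
\[(g-1)S_0z_{t,j}=(\bar a-\bar d+\bar b\bar c)^{p^j}S_{p^j}x_t-\bar c^{\,p^j}\sum_\nu\nu^{2p^j}g_\nu x_t .\]
The vector $S_{p^j}x_t$ vanishes unless $t=p^j$. The last sum vanishes unless $t\in\{p^j,2p^j\}$; for $p=2$, note that its exponent may be replaced by $2^{(j+1)\bmod f}$. On $J(1,2)$ we have $\bar c=0$, and on $J(2,2)$ also $\bar a=\bar d=0$. This settles $n=1$.

By \eqref{cocycle}, $S_0$ maps $\pi^{J(m,l+1)}$ into $\pi^{J(m,l)}$. So invariance passes from $n$ to $n+1$. For $g\in J(1,2)$, the element $\kappa(g,\nu)$ has the same value of $\bar a-\bar d$ as $g$, and induction gives
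\[(g-1)S_0^nz_{t,j}=(\bar a-\bar d)^{p^j}S_0^{n-1}S_{p^j}x_t .\]
Here $S_{p^j}x_t\in D_1$, and $S_0^2D_1=0$ by Lemma \ref{words}. So $S_0^3z_{t,j}$ is always fixed by $J(1,2)$, and hence $S_0^4z_{t,j}$ is fixed by $I(1)$.
\end{proof}

\subsection{An auxiliary lemma}

\begin{lemma}\label{upper}
Let $F\neq\Qp$. The vectors $S_0^nz_{t,j}$, $n\geq0$, form a basis of $(M^+/D_1)^N$.
\end{lemma}

\begin{proof}
They are $N$-invariant modulo $D_1$ by Lemmas \ref{finite}(2) and \ref{fixed}. The group $N$ permutes the summands of $M^+_{n+1}/M^+_n$ in \eqref{graded} transitively, and the stabilizer of $g_0^n(D_0/D_1)$ is $g_0^nNg_0^{-n}$. By Lemma \ref{finite}(2), the $S_0^nz_{t,j}$ with $n$ fixed therefore form a basis of $(M^+_{n+1}/M^+_n)^N$. The lemma follows by induction along the filtration.
\end{proof}

\subsection{Proof of Theorem \ref{A}}\label{proofA}

Put $\Gamma=\{1,\beta\}$ and $l=2m-1$ if $U=I(m)$. Put $\Gamma=\{g_\xi\mid\xi\in\Fq\cup\{\infty\}\}$ and $l=2m$ if $U=K(m)$. Let $h=\gamma g_\bmu$ with $\gamma\in\Gamma$ and $\bmu\in\Fq^{m-1}$. In the first case $h\in\gamma Ng_0^{m-1}$, and in the second $h\in Kg_0^m$. It follows that
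\[h^{-1}Uh=J(m,l).\]
For $g\in U$, the reduction of the upper right entry of $h^{-1}gh$ does not depend on $\bmu$. Call it $b_\gamma(g)$. For $g=(g_{ij})\in I(m)$ one finds
\begin{equation}\label{bI}
b_1(g)=\ov{\varpi^{1-m}g_{12}},\qquad b_\beta(g)=\ov{\varpi^{-m}g_{21}}.
\end{equation}
For $g\in K(m)$, with $A\in M_2(\Fq)$ the reduction of $\varpi^{-m}(g-1)$, one finds
\begin{equation}\label{bK}
b_{g_\mu}(g)=A_{12}+(A_{11}-A_{22})\mu-A_{21}\mu^2,\qquad b_\beta(g)=A_{21}.
\end{equation}

The space $M=\sum_\gamma\gamma M^+_{m-1}=\sum_hhD_1$ is fixed by $U$. By Lemma \ref{words} and \eqref{branches}, it has a basis consisting of the sets $\gamma\mathcal A_m$ and a basis of $D_1$ (for $I(m)$) or of $D_0$ (for $K(m)$). Moreover $\pi/M=\bigoplus_hh(M^+/D_1)$, each summand is $U$-stable, and $hNh^{-1}\subset U$. By Lemma \ref{upper}, the vectors $\gamma S_\bi S_0^nz_{t,j}$ with $n\geq0$ are linearly independent modulo $M$, and together with $M$ they span a space containing $\pi^U$. Those with $n\geq1$ are $U$-invariant by Lemma \ref{fixed}.

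It remains to decide when a combination
\[v=\sum c_{\gamma,\bi,t,j}\,\gamma S_\bi z_{t,j}\]
is invariant. By Lemma \ref{finite}(2),
\begin{equation}\label{defect}
(g-1)v=\sum_{\gamma,j}b_\gamma(g)^{p^j}\gamma v_{\gamma,j},\qquad\text{where } v_{\gamma,j}=\sum_{\bi,t}c_{\gamma,\bi,t,j}S_\bi x_t\in M^+_{m-1}.
\end{equation}

Let $U=I(m)$. The $2f$ functions $b_\gamma^{p^j}$ are linearly independent by \eqref{bI}. So $v$ is invariant if and only if every $v_{\gamma,j}$ is zero. By Lemma \ref{words}, this means that only null words occur in $v$. This proves (1).

Let $U=K(m)$. Null words again contribute nothing to \eqref{defect}, so we discard them. Scaling $A$ by $\Fq^\times$ shows that \eqref{defect} vanishes identically only if it does so for each $j$ separately. Reducing modulo $D_0$ and using \eqref{branches}, we then get $v_{\gamma,j}\in D_1$. So only alternating words occur. We have $S_{\ba(t)}x_t=\pm x_{s'}$, with $s$ as in the definition of $\mathcal C_m$. By \eqref{edge}, the two labels $t$ contribute to different summands $W_s$ of $D_0$.

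We may therefore fix $t$ and $j$ and take $v=\sum_\xi c_\xi g_\xi S_{\ba(t)}z_{t,j}$. By \eqref{edge} and \eqref{bK}, this vector is invariant if and only if
\[\epsilon_s\sum_{\mu\in\Fq}c_\mu\bigl(A_{12}+(A_{11}-A_{22})\mu-A_{21}\mu^2\bigr)^{p^j}(\mu X+Y)^s+c_\infty A_{21}^{p^j}X^s=0\]
for all $A$. Comparing coefficients, this says that $c_\infty=\epsilon_s\sum_\mu c_\mu\mu^{s+2p^j}$ and
\[\sum_\mu c_\mu\mu^{a+lp^j}=0\qquad\text{for }a\preceq s,\ 0\leq l\leq2,\ (a,l)\neq(s,2).\]
Write $c_\mu=\sum_{i=0}^{q-1}\alpha_i\mu^i$. The equation for $(a,l)=(0,0)$ is $\alpha_{q-1}=0$. Given this, the others say that $\alpha_i=0$ unless $i$ satisfies \eqref{Ccond}. For $c_\mu=\mu^i$ we get $c_\infty=-\delta\epsilon_s$. So the solutions have the basis $\mathcal C_m$, and (2) is proved. \qed

\subsection{A remark on other open subgroups}\label{other}

Let $K_0(m)\subset K$ be the group of matrices that are lower triangular modulo $\pp^m$. Let $\psi_{t,j}$ be the character by which the diagonal torus of $\GL_2(\Fq)$ acts on $z_{t,j}$, inflated to $K_0(m)$.

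\begin{corollary}
Let $F\neq\Qp$, $0\leq r\leq q-1$ and $m\geq2$. There is a finite dimensional representation $\rho_m$ of $K$ such that
\[\pi_r^{K(m)}\simeq\rho_m\oplus\bigoplus_{n\geq4}\ \bigoplus_{t,j}\ind_{K_0(m)}^K\psi_{t,j}.\]
\end{corollary}

\begin{proof}
For $n\geq4$ the vector $S_0^nz_{t,j}$ is fixed by $I(1)$. Since $S_0$ commutes with the matrices ${\rm diag}([a],[d])$, the group $K_0(m)=K\cap g_0^mIg_0^{-m}$ acts on $g_0^mS_0^nz_{t,j}$ by $\psi_{t,j}$. With $h$ as in \S\ref{proofA}, the elements $hg_0^{-m}$ represent $K/K_0(m)$. So the independent vectors $hS_0^nz_{t,j}$ span a copy of the induced representation. The remaining basis vectors span $\pi^{K(m)}\cap\sum_\xi g_\xi M^+_{m+3}$, which is $K$-stable.
\end{proof}

Taking invariants in this decomposition describes $\pi_r^U$ up to a finite dimensional summand, for every open subgroup $U$ of $K$ and every weight.

\section{Proofs of Theorems \ref{B} and \ref{C}}\label{coh}

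In this section $F/\Qp$ is finite, and $[V]=\sum_i\dim V^i\,y^i$ for a graded space $V$. Until \S\ref{proofC} we take $U=I(m)$.

\subsection{Reduction to rays}\label{rays}

Put $J_n=J(m,2m-1+n)$ and $J_n'=g_0J_{n+1}g_0^{-1}$. Then $J'_n$ is the kernel of the homomorphism $\bar b:J_n\to\Fq$ given by the upper right entry. In this section we write $b_j=\bar b^{p^j}\in H^1(\ov{J_n},k)$ for $0\leq j<f$.

Section \ref{prelim} gives an exact sequence of $\ov U$-representations
\begin{equation}\label{resol}
0\to\bigoplus_hhD_1\to M_{m-1}\oplus\bigoplus_hhD_0\to\pi\to0,
\end{equation}
where $h$ runs over the vertices of length at least $m-1$. Keeping only the lengths at most $m-1+n$ gives a resolution of $M_{m+n}$.

The $U$-orbits of these vertices are represented by the $hg_0^n$, where $h$ has length $m-1$ and $n\geq0$. They form $2q^{m-1}$ rays indexed by $h$, and we call $n$ the depth. The stabilizer of $hg_0^n$ is conjugate to $J_n$. Put
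\[E_{n,t}=H^*(\ov{J_n},kx_t),\qquad V_{n,t}=H^*(\ov{J_n},W_t),\qquad \mathcal H=H^*(\ov U,k).\]
By Shapiro's lemma, the first map of \eqref{resol} induces
\[\partial:\bigoplus_{h,n,t}E_{n,t}\longrightarrow(\mathcal H\otimes M_{m-1})\oplus\bigoplus_{h,n,t}V_{n,t},\]
and we have exact sequences
\begin{equation}\label{les}
0\to(\Coker\partial)^i\to H^i(\ov U,\pi)\to(\Ker\partial)^{i+1}\to0.
\end{equation}
Up to sign, $\partial$ has three kinds of components:
\begin{itemize}
\item the map $\iota:E_{n,t}\to V_{n,t}$ induced by $kx_t\subset W_t$;
\item the map $\phi:E_{n+1,t'}\to V_{n,t}$, which is conjugation by $g_0$, followed by the inclusion $kY^t\subset W_t$ and corestriction from $\ov{J_n'}$ to $\ov{J_n}$;
\item the map $E_{0,t}\to\mathcal H\otimes hx_t$ given by conjugation by $h$.
\end{itemize}
Let $\theta$ be the restriction of $\partial$ to $\bigoplus_{h,t}\Ker(\iota|_{E_{0,t}})$, with target $\mathcal H\otimes M_{m-1}$. Put
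\[N_{n,t}=\Ker\iota\cap\Ker\phi\subset E_{n,t}\quad(n\geq1),\qquad Q_{n,t}=V_{n,t}/(\im\iota+\phi(\Ker\iota)).\]

\begin{lemma}\label{count}
Suppose that $\im\iota\cap\im\phi=0$ in every $V_{n,t}$. Then
\begin{align*}
P_n&=2q^{m-1}\sum_t\bigl([Q_{n,t}]+y^{-1}[N_{n,t}]\bigr)\qquad(n\geq1),\\
P_0&=2q^{m-1}\sum_t[Q_{0,t}]+[\Coker\theta]+y^{-1}[\Ker\theta].
\end{align*}
\end{lemma}

\begin{proof}
By hypothesis, the component of $\partial\omega$ at depth $n$ vanishes if and only if $\iota\omega_n=0$ and $\phi\omega_{n+1}=0$. So $\Ker\partial$ is the direct sum of $\Ker\theta$ and all the $N_{n,t}$. Now compare \eqref{les} with its analogue for $M_{m+n}$. The $n$-th step of the filtration is an extension of the part of $\Ker\partial$ of depth at most $n$ by the image in $\Coker\partial$ of $\mathcal H\otimes M_{m-1}$ and the $V_{n',t}$ with $n'\leq n$.

The elements of $\im\partial$ supported in depth at most $n$ are the $\partial\omega$ with $\omega$ supported in depth at most $n+1$ and $\iota\omega_{n+1}=0$. So depth $n$ contributes the spaces $Q_{n,t}$ to the cokernel. In the same way $\im\partial\cap(\mathcal H\otimes M_{m-1})=\im\theta$, which gives the extra term for $n=0$.
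\end{proof}

We shall use the adjoints of $\iota$ and $\phi$. Let $\PP_t$ be the space of functions on $\Fq$ spanned by the $\mu^i$ with $i\preceq t$. The group $I(1)$ acts on it by $(g\varphi)(\mu)=\varphi(\mu-\bar b)$, and multiplication of functions gives $\PP_t=\bigotimes_j\PP_{t_jp^j}$. The substitution $X=1$, $Y=-\mu$ identifies $W_t$ with $\PP_t$. Evaluating linear forms on $(\mu X+Y)^t$ also identifies $W_t^\vee$ with $\PP_t$. When $\ov{J_n}$ is torsion free, Theorem \ref{lazard}(1) shows that the adjoints
\[\iota^*:H^*(\ov{J_n},\PP_t)\to H^*(\ov{J_n},k),\qquad\phi^*:H^*(\ov{J_n},\PP_t)\to H^*(\ov{J'_n},k)\simeq H^*(\ov{J_{n+1}},k)\]
are as follows, up to nonzero scalars. The map $\iota^*$ takes the coefficient of $\mu^t$. The map $\phi^*$ restricts to $\ov{J'_n}$ and evaluates at $\mu=0$.

For $0\leq a\leq p-2$, let $\eta_{j,a}\in H^1(\ov{J_n},\PP_{ap^j})$ be the class of the cocycle $g\mapsto(g-1)\mu^{(a+1)p^j}$. It vanishes on $J'_n$, and its coefficient of $\mu^{ap^j}$ is $-(a+1)b_j$.

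\subsection{The uniform stabilizers}

Let $p$ be odd. Then $\ov{J(m,l)}\simeq J(m,l)\cap{\rm SL}_2(F)$. An element $g$ of this group satisfies ${\rm tr}\,g-2=-\det(g-1)\in\pp^{\min(l,2m)}$. For an element of order $p$, the valuation of ${\rm tr}\,g-2$ would be $2e/(p-1)$. Hence every $\ov{J_n}$ is torsion free in both cases of Theorem \ref{B}.

Suppose that $m\geq e$ and $l\geq m+e$. Then
\[g\mapsto(g_{11}\bmod\pp^{m+e},\ g_{12}\bmod\pp^e,\ g_{21}\bmod\pp^{l+e})\]
is a homomorphism from $J(m,l)\cap{\rm SL}_2(F)$ to an abelian group. By the Iwahori factorization, each element of its kernel is a product of three $p$-th powers. So Theorem \ref{lazard}(2) applies. This covers all $\ov{J_n}$ in case (2) of Theorem \ref{B}, and all $\ov{J_n}$ with $n\geq1$ in case (1).

\begin{lemma}\label{uniform}
For these $n$ and for $t\in\{r,r'\}$, the following hold.
\begin{enumerate}
\item $[E_{n,t}]=[V_{n,t}]=\lambda^{3ef}$, and $\Ker\iota$ is the ideal generated by $b_0,\dots,b_{f-1}$.
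\item $\im\iota\cap\im\phi=0$ in $V_{n,t}$.
\item $[N_{n+1,t'}]=[Q_{n,t}]=R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be a complement to the span of the $b_j$ in $H^1(\ov{J_n},k)$. We claim that for every $t$ with all $t_j\leq p-2$, the cup products
\begin{equation}\label{cup}
\ell\cup\zeta_0\cup\dots\cup\zeta_{f-1},\qquad\ell\text{ in a basis of }\textstyle\bigwedge L,\quad\zeta_j\in\{1,\eta_{j,t_j}\},
\end{equation}
form a basis of $H^*(\ov{J_n},\PP_t)$. For $t=0$ this is Theorem \ref{lazard}(2), since $\eta_{j,0}=-b_j$. If $t_j=a>0$, we use induction and the exact sequence
\[0\to\PP_{t-p^j}\to\PP_t\to\PP_{t-ap^j}\to0.\]
Let $\omega$ run over the products \eqref{cup} with the $j$-th factor omitted. The cohomology of the quotient has basis $\omega,\omega\eta_{j,0}$, and that of the submodule has basis $\omega,\omega\eta_{j,a-1}$. The connecting map sends $\omega$ to $\pm\omega\eta_{j,a-1}$. It kills $\omega\eta_{j,0}$, because $(a+1)\omega\eta_{j,0}$ is the image of $\omega\eta_{j,a}$. The claim follows.

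Now let $t\in\{r,r'\}$. By the claim, $\iota$ is injective on $\bigwedge L$. It is $H^*(\ov{J_n},k)$-linear, and it kills $b_j$ by Lemma \ref{finite}(2). This proves (1).

The map $\phi^*$ kills the products \eqref{cup} that contain some $\eta$. The map $\iota^*$ kills the others, because $t\neq0$. So $\Ker\iota^*+\Ker\phi^*$ is the whole space, which is (2).

It also follows that $\im\phi^*=\bigwedge L'$, where $L'$ is the image of $H^1(\ov{J_n},k)$ in $H^1(\ov{J'_n},k)$. The space $L'$ has codimension $f$. Extend a basis of $L'$ by vectors $\xi_0,\dots,\xi_{f-1}$. Then $\Ker\phi$, the annihilator of $\bigwedge L'$, is spanned by the monomials not divisible by $\xi_0\cdots\xi_{f-1}$. By (1) for $J_{n+1}$, the ideal $\Ker\iota\subset H^*(\ov{J'_n},k)$ is generated by the classes $b'_j:g\mapsto(\ov{g_{12}/\varpi})^{p^j}$.

If $e=1$, then $L'$ vanishes on $u(p\OO)$, so we may take $\xi_j=b'_j$. If $e>1$, then $g\mapsto g_{12}\bmod\pp^2$ is a homomorphism from $\ov{J_n}$ to an $\mathbb F_p$-vector space. So the $b'_j$ lie in $L'$, and we may include them in its basis. In both cases $N_{n+1,t'}$ is spanned by the monomials that contain some $b'_j$ and omit some $\xi_j$. Counting them gives $R$. Finally, by (1) and (2),
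\[[Q_{n,t}]=[V_{n,t}]-[\im\iota]-([\Ker\iota]-R)=R.\qedhere\]
\end{proof}

\subsection{The pro-$p$-Iwahori subgroup}

In case (1) of Theorem \ref{B} it remains to treat $J_0=U=I(1)$, for which $J_0'=K(1)$.

\begin{lemma}\label{iwahori}
In case {\rm(1)} of Theorem \ref{B}, the following hold for $t\in\{r,r'\}$.
\begin{enumerate}
\item $[\mathcal H]=\lambda^fC$ and $[V_{0,t}]=\lambda^{3f}$.
\item The kernel of $\iota:\mathcal H\to V_{0,t}$ is an ideal $\mathfrak b$ independent of $t$, with $[\mathcal H/\mathfrak b]=C$ and $\mathcal H/(\mathfrak b+\beta\mathfrak b)=k$.
\item $\im\iota\cap\im\phi=0$ in $V_{0,t}$. Moreover $[N_{1,t'}]=R$ and $[Q_{0,t}]=R+\lambda^{2f}-C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let ${\rm diag}([\alpha],1)$ act on $\PP_t$ by $\varphi(\mu)\mapsto\varphi(\alpha^{-1}\mu)$. A vector or class has \emph{torus weight} $n\in\mathbb Z/(q-1)$ if this element acts on it by $\alpha^{-n}$. Thus $\mu^{p^j}$ and $b_j$ have torus weight $p^j$, and the class $c_j:g\mapsto(\ov{g_{21}/\varpi})^{p^j}$ has torus weight $-p^j$. All the torus weights below have the form $\sum w_jp^j$ with $-1\leq w_j\leq p-3$. Such a sum, taken modulo $q-1$, determines the $w_j$.

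(1) Let $\mathfrak m$ be the maximal ideal of $k[[\ov U]]$. By \cite[\S5.3]{bhhms}, $\gr_{\mathfrak m}k[[\ov U]]$ is the enveloping algebra of $\mathfrak g=\bigoplus_j\mathfrak h_j$. Here $\mathfrak h_j$ is the Heisenberg algebra on the generators $e_j,f_j$ of degree one dual to $b_j,c_j$.

Filter $\PP_t$ by the digit sum of the exponents. Then $\gr\PP_t=\bigotimes_jL_{t_j}$, where $L_a$ has basis $v_0,\dots,v_a$, with $e_jv_i=-iv_{i-1}$ and $f_jv_i=0$. Filter the continuous functions on $\ov U$ by the annihilators of the $\mathfrak m^{n+1}$, and give the cochains with values in $\PP_t$ the tensor product filtration. This filtration is increasing, exhaustive and bounded below. It is compatible with cup products and with the torus, and its graded complex is the bar cochain complex of the enveloping algebra. We obtain the multiplicative spectral sequence of Lazard (compare \cite{kon})
\[\bigotimes_jH^*(\mathfrak h_j,L_{t_j})\Longrightarrow H^*(\ov U,\PP_t).\]
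Its differentials preserve torus weights, raise the degree by one, and strictly lower the filtration.

Let $\mathsf b,\mathsf c,\mathsf h$ be dual to $e_j,f_j,[e_j,f_j]$. The abelian ideal spanned by $f_j$ and $[e_j,f_j]$ has cohomology $\bigwedge(\mathsf c,\mathsf h)\otimes L_a$, on which $e_j$ acts with $e_j\mathsf h=\pm\mathsf c$ and $e_j\mathsf c=0$. The space $H^*(\mathfrak h_j,L_a)$ is the sum of the kernel of $e_j$ and $\mathsf b$ times its cokernel. This gives the following bases, each class being followed by its degree and filtration.
\[
\begin{array}{c|c|ll|ll}
&w_j&&&&\\\hline
a=0&0&1&(0,0)&\mathsf{bch}&(3,4)\\
&1&\mathsf b&(1,1)&\mathsf{bh}&(2,3)\\
&-1&\mathsf c&(1,1)&\mathsf{ch}&(2,3)\\\hline
a>0&0&v_0&(0,0)&\mathsf hv_0\pm\mathsf cv_1&(1,2)\\
&-1&\mathsf cv_0&(1,1)&\mathsf{ch}v_0&(2,3)\\
&a&\mathsf{bc}v_a&(2,a+2)&\mathsf{bch}v_a&(3,a+4)\\
&a+1&\mathsf bv_a&(1,a+1)&\mathsf{bh}v_a&(2,a+3)
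\end{array}
\]

Consider the spectral sequence for $\PP_{ap^j}$, with $a\in\{0,t_j\}$, and a class $\omega$ of the table placed in the $j$-th factor. A basis class with the same torus weight is a class from the same row, times classes $1$ or $\mathsf{bch}$ in the other factors. Within a row, the class of higher degree has higher filtration, and the two filtrations differ by at most $4$. So no such class has both higher degree and lower filtration than $\omega$. Hence $\omega$ is a permanent cycle. Products of these classes span the first pages for $k$ and for $\PP_t$, so both spectral sequences degenerate. The table now gives (1).

(2) Let $b_j^{(2)},c_j^{(2)}\in\mathcal H^2$ be torus eigenvectors lifting $\mathsf{bh},\mathsf{ch}$ in the $j$-th factor. A basis of $\mathcal H$ is given by the products with one factor from
\[\{1,\ c_j,\ c_j^{(2)},\ b_j,\ b_j^{(2)},\ c_jb_j^{(2)}\}\]
for each $j$. The map $\iota$ factors through $H^*(\ov U,\PP_{t_jp^j})$, in which the torus weight $p^j$ does not occur. So $\Ker\iota$ contains the ideal $\mathfrak b$ generated by all the $b_j$ and $b_j^{(2)}$. The products of the classes $1,c_j,c_j^{(2)}$ have independent images, since by the table their leading terms do. Hence $\Ker\iota=\mathfrak b$ and $[\mathcal H/\mathfrak b]=C$.

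Conjugation by $\beta$ negates torus weights, and the parts of $\mathcal H^1$ and $\mathcal H^2$ of torus weight $-p^j$ are lines. So $\beta\mathfrak b$ contains $c_j$ and $c_j^{(2)}$. This proves (2).

(3) In the notation of \eqref{bK}, $H^*(\ov{K(1)},k)$ is the exterior algebra on
\[b'_j=A_{12}^{p^j},\qquad h_j=(A_{11}-A_{22})^{p^j},\qquad c_j=A_{21}^{p^j},\]
which have torus weights $p^j,0,-p^j$. The map $\phi$ is $\omega\mapsto\pm{\rm cor}(\omega\otimes\mu^t)$. So the torus weights of its image satisfy $2\leq t_j-1\leq w_j\leq t_j+1$ for all $j$. By the table, $\im\phi$ lies in the part $V^{\rm top}$ of $V_{0,t}$ where $w_j\in\{t_j,t_j+1\}$ for all $j$, and $[V^{\rm top}]=y^f\lambda^{2f}$. On $\im\iota$ all $w_j$ lie in $\{0,-1\}$. Hence the two images meet in $0$.

The class $c_j$ is a restriction from $\ov U$. Next, let $g\in I(1)$, and consider the difference of the diagonal entries of $\kappa(g,\mu)$ divided by $\varpi$. By \eqref{kappa} and \eqref{cocycle}, it yields a cocycle
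\[g\mapsto(\bar a-\bar d+\bar b\bar c-2\bar c\mu)^{p^j}\]
of $\ov U$ with values in $\PP_{p^j}\subset\PP_{t_jp^j}$. Its restriction to $K(1)$, evaluated at $0$, is $h_j$. Taking cup products, we see that $\im\phi^*$ contains the subalgebra $\mathcal E$ generated by all the $h_j$ and $c_j$.

The subspace $b'_0\cdots b'_{f-1}\mathcal E$ pairs perfectly with $\mathcal E$, so $\phi$ is injective on it. It lies in $\Ker\iota$ by Lemma \ref{uniform}(1), and its Poincar\'e polynomial is $y^f\lambda^{2f}$. Hence $\phi(\Ker\iota)=V^{\rm top}$. Therefore
\[[N_{1,t'}]=\lambda^{3f}-\lambda^{2f}-y^f\lambda^{2f}=R,\qquad [Q_{0,t}]=\lambda^{3f}-C-y^f\lambda^{2f}=R+\lambda^{2f}-C.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{B}}

By Lemmas \ref{uniform} and \ref{iwahori}, Lemma \ref{count} applies, and it gives the formula for $P_n$ when $n\geq1$. It remains to compute $\theta$.

In case (1), let $\mathfrak b$ be as in Lemma \ref{iwahori}. In case (2), let $\mathfrak b\subset\mathcal H$ be the ideal generated by the $p^j$-th powers of the first homomorphism in \eqref{bI}. Then $\beta\mathfrak b$ is generated by the $p^j$-th powers of the second one. In both cases, conjugation by $h$ carries $\Ker(\iota|_{E_{0,t}})$ to $\mathfrak b\otimes hx_t$ if $h=g_\bmu$, and to $\beta\mathfrak b\otimes hx_t$ if $h=\beta g_\bmu$. So
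\[\im\theta=\mathfrak b\otimes M^+_{m-1}+\beta\mathfrak b\otimes\beta M^+_{m-1}.\]
The spaces $M^+_{m-1}$ and $\beta M^+_{m-1}$ have dimension $\Delta$ and meet in $D_1$. Hence
\begin{align*}
[\Coker\theta]&=(2\Delta-4)[\mathcal H/\mathfrak b]+2[\mathcal H/(\mathfrak b+\beta\mathfrak b)],\\
[\Ker\theta]&=4q^{m-1}[\mathfrak b]-(2\Delta-2)[\mathcal H]+[\Coker\theta].
\end{align*}
In case (1), $\Delta=2$, and these are $2$ and $2(\lambda^fC-2C+1)$. In case (2), $[\Coker\theta]=Q$, $[\mathcal H]=\lambda^{3ef}$ and $[\mathfrak b]=\lambda^{3ef}-\lambda^{3ef-f}$. Substituting in Lemma \ref{count} gives $P_0$. \qed

\subsection{Proof of Theorem \ref{C}}\label{proofC}

Now $p$ and $r$ are arbitrary and $F\neq\Qp$. We first take $U=I(m)$, with $m\geq2$ so large that $\ov U$ is torsion free, and show that $H^{3ef-1}(\ov U,\pi)$ is infinite dimensional. Fix a ray. By \S\ref{rays} and duality, a nonzero pair
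\[(\eta',\eta)\in H^1(\ov{J_n},\PP_{t'})\times H^1(\ov{J_{n+1}},\PP_t)\]
defines a nonzero linear form on $(\Coker\partial)^{3ef-1}$ provided that, for a suitable normalization of the adjoints,
\[\iota^*\eta'=0,\qquad\phi^*\eta'=\iota^*\eta,\qquad\phi^*\eta=0.\]

Choose $t\in\{r,r'\}$ and $j$ with $t_j<p-1$, and let $\eta$ be the image of $\eta_{j,t_j}$. It is nonzero, because $\mu^{(t_j+1)p^j}+\PP_t$ contains no constant function. Also $\phi^*\eta=0$. If $t\neq t_jp^j$, then $\iota^*\eta=0$ and we take $\eta'=0$.

Suppose that $t=t_jp^j$. Then $\iota^*\eta$ is a multiple of $b_j$. By \eqref{cocycle}, the map $g\mapsto B_g(\mu)^{p^j}$ is a cocycle of $\ov{J_n}$. Since $m\geq2$, \eqref{Bg} and Lemma \ref{carry} show that its values involve only monomials $\mu^i$ with $i_j=0$. The $j$-th digit of $t'$ is positive and its other digits are $p-1$. So the cocycle has values in $\PP_{t'}$ and is killed by $\iota^*$. Since $\kappa(g,0)=g_0^{-1}gg_0$ for $g\in J'_n$, its image under $\phi^*$ is a nonzero multiple of $b_j$. A multiple of this cocycle serves as $\eta'$.

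The linear forms obtained for $n=0,2,4,\dots$ have disjoint supports, so they are independent. By \eqref{les}, $H^{3ef-1}(\ov{I(m)},\pi)$ is infinite dimensional for all large $m$.

Now let $U$ be any open pro-$p$ subgroup, and suppose that $H^i(\ov U,\pi)$ is finite dimensional for some $i<3ef$. Let $\pi\to\mathcal I^\bullet$ be a minimal injective resolution by smooth representations of $\ov U$. Then $(\mathcal I^l)^{\ov U}=H^l(\ov U,\pi)$ for all $l$, so $\mathcal I^i$ is admissible. Quotients of admissible representations are admissible because $k[[\ov U]]$ is noetherian, and so are their injective envelopes. Hence $\mathcal I^l$ is admissible for all $l\geq i$. Restriction to an open subgroup preserves injectives. So $H^{3ef-1}(\ov{I(m)},\pi)$ is finite dimensional whenever $I(m)\subset U$, which is a contradiction.

Finally let $\ov U$ be torsion free. By Theorem \ref{lazard}(1) and passage to the direct limit, the cohomology vanishes above degree $3ef$, and $H^{3ef}(\ov U,\pi)$ is the space of coinvariants $\pi_U$. Choose a label $s\neq0$ and $j$ with $s_j>0$. By \eqref{defect}, the vector $S_{\ba(s)}x_s$ equals $(g-1)S_{\ba(s)}z_{s,j}$ for $g=u(\varpi^{m-1})\in I(m)$. By Lemma \ref{words}, it is $\pm x_s$ or $\pm x_{s'}$ according to the parity of $m$. Taking $m$ large, we see that $x_r$ and $x_{r'}$ vanish in the coinvariants of every open subgroup. Applying this to the conjugates of $U$ shows that all their $G$-translates vanish in $\pi_U$. So $\pi_U=0$. \qed

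\end{document}
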